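# Exact localization lengths and reflection statistics of surface-disordered waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization in a multimode waveguide with a weakly rough wall is treated without assuming that the modes are equivalent. For a $(2N-1)$-parameter family of scattering rates, all $N$ Lyapunov exponents are obtained in closed form, together with the distribution of the reflection matrix of a long sample. For a roughness spectrum that is flat except at the Bragg wave numbers, the localization length is exactly the sum of the scattering lengths of the modes. The same law holds asymptotically above each cutoff for any smooth positive spectrum, and exactly for white-noise roughness in a nonreciprocal guide. In the two reciprocal cases the localization length of a wide guide tends to $\pi^2/6$ times the scattering length of the lowest mode. Within the solvable family, mode selectivity in transmission is proved for every $N$.

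## I. Introduction

The theory of localization in wires rests largely on the assumption that all channels scatter alike. This leads to the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation, to equally spaced Lyapunov exponents, and to a localization length of order $N\ell$, where $N$ is the number of channels and $\ell$ the mean free path [3]. Equal spacing also follows from a random phase hypothesis [4]. Recently Grabsch obtained the Lyapunov spectrum of the isotropic unitary model at any disorder strength, and left anisotropic channels as an open problem [5].

A rough wall violates this assumption strongly. Sánchez-Gil, Freilikher, Maradudin, and Yurkevich [1,2] found numerically that the modes have very different scattering lengths $\ell_n$, so that different transport regimes coexist in one sample. In long samples they observed a single localization length $\ell^L$, preferential transmission of the low modes, and backscattering enhancement factors larger than 2. They did not derive $\ell^L$ from the $\ell_n$.

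Later work described the hierarchy of scattering lengths [6] and the dominance of the lowest modes in the conductivity [7]. Evolution equations for inequivalent channels are known [8]. Analytic exponents have been found for two-leg ladders [9] and for anisotropic chiral wires at zero energy [10]. We know of no exact spectrum for an arbitrary number of coupled, inequivalent modes in the orthogonal or unitary class.

Here we derive such a spectrum in the limit of weak roughness. Let $\lambda_1\le\dots\le\lambda_N$ be the decay rates of the transmission eigenvalues, so that $\ell^L=1/\lambda_1$. Let $e_m$ be the elementary symmetric polynomials, with $e_0=1$ and $e_m=0$ for $m<0$, and put
$$P_j=\det(e_{2i-l})_{i,l=1}^{j},\qquad P_0=1,\quad P_1=e_1,\quad P_2=e_1e_2-e_3 .$$
This is the Schur polynomial of the partition $(j,j-1,\dots,1)$. We show that
$$\ell^L=\sum_n\ell_n ,\tag{1}$$
and more generally that
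$$\lambda_1+\dots+\lambda_j=\frac{\sum_n\ell_n^{-1}\,\partial\ln P_j(\ell_1,\dots,\ell_N)/\partial\ell_n}{\sum_n\ell_n^{-1}} .\tag{2}$$

These relations are established in three situations:

1. They are exact for every $N$ when the roughness spectrum is *balanced*, in the sense of Sec. II.
2. For any positive Lipschitz spectrum, including the Gaussian one of Ref. [1], their relative error vanishes as the frequency approaches a cutoff from above.
3. With a modified $P_j$, they are exact for white-noise roughness in a nonreciprocal guide.

Section II sets up the model, and Sec. III solves it. Reflection and mode selectivity are treated in Sec. IV, the localization length in Sec. V, and nonreciprocal guides in Sec. VI. Section VII states what remains open.

## II. Theory

Consider a planar Dirichlet guide of width $d$, with one wall displaced by a stationary, zero-mean profile $\xi(x)$ for $0<x<L$. The $N$ propagating modes have $\kappa_n=\pi n/d$ and $k_n=(k^2-\kappa_n^2)^{1/2}$. With $w_n=\kappa_n^2/(dk_n)$, the invariant embedding equations of Ref. [1] read
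$$\frac{dr}{dL}=i\,(B+Ar+r\bar A+r\bar Br),\qquad \frac{dt}{dL}=i\,t\,(\bar A+\bar Br),\tag{3}$$
$$A_{mn}=\sqrt{w_mw_n}\,\xi(L)\,e^{-i(k_m-k_n)L},\qquad B_{mn}=\sqrt{w_mw_n}\,\xi(L)\,e^{-i(k_m+k_n)L}.$$
We write $R_{mn}=|r_{mn}|^2$, $T_n=\sum_m|t_{mn}|^2$, and $g=\sum_nT_n$.

Equations (3) can be linearized. Write the solution of $du/dL=i(Au+B\bar u)$ as $u(L)=Mu(0)=\alpha u(0)+\beta\bar u(0)$. Differentiation shows that $r=\beta\bar\alpha^{-1}$ and $t=\bar\alpha^{-1}$.

We regard $\mathbb C^N$ as $\mathbb R^{2N}$ and denote multiplication by $i$ by $J$. The maps $u\mapsto Au+B\bar u$, with $A$ Hermitian and $B$ symmetric, are then the real symmetric matrices $H$, and $M$ is symplectic. Its polar decomposition gives
$$M=O_1\,{\rm diag}(e^{y},e^{-y})\,O_2,\qquad r=O_1\tanh(y)\,O_1^T,\qquad g=\sum_j\cosh^{-2}y_j,\tag{4}$$
with $O_{1,2}\in U(N)$ and $0\le y_1\le\dots\le y_N$.

We let the rms height $\delta$ tend to zero, with lengths measured in units proportional to $\delta^{-2}$. All other limits are taken afterwards. The wave numbers $k_m-k_n$ ($m<n$) and $k_m+k_n$ ($m\le n$) are assumed distinct. This excludes only finitely many $k$ for each $N$, because the $k_n(k)$ are algebraic functions with different branch points.

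Let $S(Q)=\int\langle\xi(0)\xi(x)\rangle e^{iQx}dx$. For bounded, sufficiently mixing profiles, the diffusion approximation [11] turns $A_{mn}$ ($m<n$) and $B_{mn}$ ($m\le n$) into independent circular Stratonovich white noises of intensities
$$a_{mn}=w_mw_nS(k_m-k_n),\qquad b_{mn}=w_mw_nS(k_m+k_n).\tag{5}$$
It also produces a noise and a drift in the phases of the modes. We take this standard limit as the model for any positive $S$.

The exponents $\lambda_j=\lim 2y_j/L$ exist almost surely and in the mean [12], and $\langle\ln g\rangle\sim-\lambda_1L$. The scattering lengths, defined by $\langle|t_{nn}|^2\rangle\simeq1-L/\ell_n$, are
$$1/\ell_n=\sum_{m\ne n}a_{mn}+\sum_mb_{mn}.$$

Choose an orthonormal basis $\{H\}$ of the real symmetric matrices, each member of which has a single independent element $A_{mn}$ or $B_{mn}$, either real or imaginary. Put $\partial_H\psi(X)=\frac{d}{ds}\psi(e^{sJH}X)|_{s=0}$. The generator of $X\mapsto MX$ is
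$$\mathcal L=\sum_Hc_H\,\partial_H^2+\mathcal L_0 .\tag{6}$$
Here $c_H=a_{mn}$ or $b_{mn}$ for off-diagonal elements, $c_H=b_{nn}/2$ for $B_{nn}$, and $c_H=0$ for $A_{nn}$. The operator $\mathcal L_0$ contains only generators of phase rotations of the modes.

We call the rates *solvable* if there are numbers $z_n>0$ and $f_n$ such that
$$a_{mn}(z_m-z_n)=f_n-f_m,\qquad b_{mn}(z_m+z_n)=(1+\delta_{mn})(f_m+f_n).\tag{7}$$
Coefficients of this form are familiar from the integrable tops of Manakov and of Mishchenko and Fomenko [13]. If we normalize $\sum f_n=1/2$ and sum Eqs. (7) over $m$, we obtain
$$z_n/\ell_n-\sum_{m\ne n}(a_{mn}-b_{mn})z_m=1 .$$
The $z_n$ therefore play the role of transport mean free paths.

The simplest example is the *balanced* spectrum,
$$S(k_m\pm k_n)=S_0\quad(m\neq n),\qquad S(2k_n)=2S_0 ,$$
which is white noise with doubled power at the Bragg wave numbers. With $W=\sum w_n$, Eqs. (7) hold for
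$$z_n=\ell_n=1/(2S_0w_nW),\qquad f_n=w_n/2W .$$
The hierarchy $\ell_n\propto k_n/n^2$ of surface scattering is fully retained.

Let $Z={\rm diag}(z_n)$ and $F={\rm diag}(f_n)$, both of which commute with $J$. Define $C_H=ZJH-HZJ$ and $Q_H=c_HC_H$. The map $H\mapsto C_H$ multiplies $A_{mn}$ by $i(z_m-z_n)$ and $B_{mn}$ by $i(z_m+z_n)$. The map $H\mapsto JHF-FHJ$ multiplies them by $i(f_n-f_m)$ and $i(f_m+f_n)$. Hence Eqs. (7) are equivalent to
$$Q_H=JHF-FHJ\quad\text{for every basis element }H.\tag{8}$$

## III. Analytical calculations

Fix $q=N-j\ge1$. By a *frame* we mean a real $2N\times q$ matrix $X$ of rank $q$ with $X^TJX=0$. The transfer matrix maps frames to frames. An orthonormal frame, read as a complex $N\times q$ matrix $U$, satisfies $U^\dagger U=1$. Let $dX$ be the $U(N)$-invariant probability measure on orthonormal frames, and define
$$\varphi(X)=\ln\det X^TZX,\qquad K=X(X^TZX)^{-1}X^T,\qquad p=\tfrac12(2N-q+1).$$
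Then
$$KZK=K,\qquad KJK=0,\qquad{\rm tr}\,KZ=q,\qquad{\rm tr}\,KJ=0 .\tag{9}$$

We first compute the action of the generator on $\varphi$. Phase rotations leave $\varphi$ unchanged, so $\mathcal L_0$ does not contribute. Moreover,
$$\partial_H\varphi={\rm tr}\,KC_H,\qquad\partial_H^2\varphi=2\,{\rm tr}\,KC_HJH-{\rm tr}\,KC_HKC_H .$$
Equation (8), Parseval's identity, and Eqs. (9) give
$$\Gamma\equiv\sum_Hc_H(\partial_H\varphi)^2={\rm tr}\,[(KZJ-ZJK)(FKJ-JKF)]=2\,{\rm tr}\,KF .\tag{10}$$

For the second derivatives we use the completeness relation $\sum_HHEH=\frac12(E^T+{\rm tr}\,E)$. It gives
$$\sum_HQ_HJH=J\sum_HHFJH+F\sum_HH^2=(N+1)F .$$
The sum $\sum_H{\rm tr}\,KC_HKQ_H$ consists of four terms $\pm\sum_H{\rm tr}\,EHE'H$, with signs and pairs $(E,E')$ given by
$$+(FKZJ,\,KJ),\quad-(JKZJ,\,KF),\quad-(FK,\,ZJKJ),\quad+(JK,\,ZJKF).$$
By Eqs. (9) these contribute $\frac12$, $\frac q2$, $\frac q2$, and $\frac12$ times ${\rm tr}\,KF$. Therefore
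$$\mathcal L\varphi=(2N-q+1)\,{\rm tr}\,KF=p\,\Gamma,\qquad\mathcal Le^{-p\varphi}=p\,(p\Gamma-\mathcal L\varphi)\,e^{-p\varphi}=0 .\tag{11}$$

The same exponent $p$ appears in a Jacobian. If $\psi(Xh)=|\det h|^{-2p}\psi(X)$ for all $h\in GL(q,\mathbb R)$, then
$$\int\psi(GX)\,dX=\int\psi(X)\,dX\quad\text{for every symplectic }G.\tag{12}$$
To see this, consider the Jacobian of $G$ at the plane $V$ spanned by $X$. After a unitary rotation we may assume $GX=Xh$. Let $V'$ be the symplectic complement of $V$. The tangent space to the manifold of planes has the invariant subspace ${\rm Hom}(V,V'/V)$, and the quotient is the space of symmetric forms on $V$. The determinants of $G$ on these two spaces have moduli $|\det h|^{-(2N-2q)}$ and $|\det h|^{-(q+1)}$. Their product is $|\det h|^{-2p}$, which proves Eq. (12).

Equation (12) allows us to integrate each $\partial_H$ by parts. For any smooth function $\chi$ of the plane,
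$$\int e^{-p\varphi}\mathcal L\chi\,dX=\int\chi\,\mathcal Le^{-p\varphi}\,dX=0 .$$
Thus the distribution of planes
$$d\rho_q=I_q^{-1}\det(X^TZX)^{-p}\,dX,\qquad I_q=\int\det(X^TZX)^{-p}\,dX,\tag{13}$$
is stationary.

Next we relate $\varphi$ to the exponents. Let $X$ be independent of $M$ and have a bounded density with respect to $dX$. By the Cauchy–Binet formula, $\det(X^TM^TMX)$ lies between $m^2e^{2(y_{j+1}+\dots+y_N)}$ and $e^{2(y_{j+1}+\dots+y_N)}$, where $m$ is a $q\times q$ minor of $O_2X$. This minor is a nonzero real-analytic function of $O_2X$, so $\langle\ln m^2\rangle$ is bounded uniformly in $L$. Hence
$$\lim_{L\to\infty}\langle\varphi(MX)\rangle/L=\lambda_{j+1}+\dots+\lambda_N .\tag{14}$$
For $X$ distributed according to $\rho_q$, the left side equals $\int\mathcal L\varphi\,d\rho_q$. Since ${\rm tr}\,KF=\sum f_n\,\partial\varphi/\partial z_n$, we obtain
$$\lambda_{j+1}+\dots+\lambda_N=2p\int{\rm tr}\,KF\,d\rho_q=-2\sum_nf_n\frac{\partial\ln I_q}{\partial z_n}.\tag{15}$$

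It remains to evaluate $I_q$. We take the $z_n$ distinct, and extend the result by continuity. The Wishart integral gives
$$\det(X^TZX)^{-p}\propto\int_{\Sigma>0}(\det\Sigma)^j\,e^{-{\rm tr}\,ZU\Sigma U^\dagger}\,d\Sigma ,$$
where $\Sigma$ is real symmetric and the trace is now over $\mathbb C^N$. We diagonalize $\Sigma$ and absorb its eigenvectors into $U$, which does not change the plane. The eigenvalues $\sigma_1>\dots>\sigma_q>0$ and the frame then have the joint weight
$$|\Delta(\sigma)|\prod_i\sigma_i^{\,j}\;e^{-{\rm tr}\,Z\Pi}\,d\sigma\,dU,\qquad\Pi=U\,{\rm diag}(\sigma)\,U^\dagger,\tag{16}$$
where $\Delta$ is the Vandermonde determinant.

The Harish-Chandra–Itzykson–Zuber (HCIZ) formula [14], with $j$ eigenvalues sent to zero, states that
$$\int e^{-{\rm tr}\,Z\Pi}\,dU\propto\frac{\det\,[\,e^{-z_n\sigma_i}\;|\;z_n^{\,l-1}\,]}{\Delta(z)\,\Delta(\sigma)\prod_i\sigma_i^{\,j}},\qquad i\le q,\quad l\le j .$$
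Its denominator cancels the $\sigma$-dependent prefactor in Eq. (16). We expand the determinant along its last $j$ columns. Each remaining $q\times q$ determinant is integrated with de Bruijn's formula and Schur's Pfaffian [15,16]:
$$\int_{\sigma_1>\dots>\sigma_q>0}\det(e^{-z_n\sigma_i})\,d\sigma=\prod_n\frac1{z_n}\prod_{m<n}\frac{z_n-z_m}{z_n+z_m}.$$
This yields
$$I_q\prod_{m\le n}(z_m+z_n)\;\propto\sum_{|\mathcal J|=j}\;\prod_{\substack{m\le n\\ m,n\in\mathcal J}}(z_m+z_n)\prod_{\substack{n\in\mathcal J\\ m\notin\mathcal J}}\frac{z_n+z_m}{z_n-z_m}.$$
The right side is Schur's $Q$-function of the partition $(j,\dots,1)$, which equals $2^j$ times the Schur polynomial of that partition [16]. Thus
$$I_q={\rm const}\times\frac{P_j(z)}{\prod_{m\le n}(z_m+z_n)} .\tag{17}$$
This also holds for $q=0$, with $I_0=1$.

Subtracting Eq. (15) from its value at $j=0$, we conclude that for all solvable rates and all $1\le j\le N$,
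$$\boxed{\;\lambda_1+\dots+\lambda_j=2\sum_nf_n\,\frac{\partial\ln P_j(z)}{\partial z_n}\;}\tag{18}$$
In particular, $\ell^L=\sum z_n$ in the normalization $\sum f_n=1/2$.

Two checks are immediate. For equivalent modes, Eq. (18) gives the DMPK spectrum $\lambda_j=j\lambda_1$, because $P_j$ has degree $j(j+1)/2$. For $j=N$ it gives the known sum rule $\sum\lambda_j=\sum_{mn}b_{mn}$.

## IV. Reflection and transmission coefficients

In this section the rates are solvable.

For $q=N$ the planes have the form $\{u=r_0\bar u\}$, where $r_0=UU^T$ is symmetric and unitary. The measure $dX$ becomes the circular orthogonal ensemble (COE), and $X^TZX=\frac12U^\dagger(Z+r_0Zr_0^\dagger)U$.

Draw $r_0$ from $\rho_N$. Its image $\tilde r=(\alpha r_0+\beta)(\bar\beta r_0+\bar\alpha)^{-1}$ under $M$ has the same law for every $L$, and
$$\tilde r-r=t^Tr_0\,(1+t\bar\beta r_0)^{-1}\,t,\qquad\|t\bar\beta\|<1 .$$
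The law of $r_0$ is invariant under $r_0\to e^{i\theta}r_0$. The mean value property therefore gives $\langle\ln|\det(1+t\bar\beta r_0)|\rangle=0$. All singular values of $1+t\bar\beta r_0$ are at most 2, so its inverse is bounded in probability, uniformly in $L$. Also $t\to0$, since $\lambda_1>0$.

It follows that, as $L\to\infty$, the law of $r$ converges to
$$dP(r)=\frac{\prod_{m\le n}(z_m+z_n)}{\det(Z+rZr^\dagger)^{(N+1)/2}}\;dP_{\rm COE}(r).\tag{19}$$
The normalization follows from Eq. (17). By Minkowski's determinant inequality, the weight is largest when $r$ commutes with $Z$. Unequal mean free paths thus favor reflection into the incident mode.

For $N=2$, the variable $s=|r_{12}|$ is uniform on $[0,1]$ in the COE, and the determinant is $4z_1z_2+(z_1-z_2)^2s^2$. With $\eta=|z_1-z_2|/(2\sqrt{z_1z_2})$, the density of $s$ is $(1+\eta^2)^{1/2}(1+\eta^2s^2)^{-3/2}$. Hence
$$\langle R_{12}\rangle=1-\langle R_{11}\rangle=\frac{\sqrt{1+\eta^2}\;{\rm arsinh}\,\eta-\eta}{\eta^3}.\tag{20}$$
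The enhancement factor $\langle R_{11}\rangle/\langle R_{12}\rangle$ equals 2 at $\eta=0$ and increases without bound with $\eta$. This is an exact instance of the anomalous enhancement reported in Ref. [1].

We turn to transmission, for general $N\ge2$. Since all rates are positive, the support of $M$ contains an open subset of the symplectic group, which implies that the exponents are distinct [12]. By Eq. (4), $T_n/g-|v_n|^2\to0$, where $v$ is the first column of $O_1$.

Now take $q=N-1$ and draw $X$ from $\rho_{N-1}$. Because $y_2-y_1\to\infty$, the plane spanned by $MX$ approaches in probability the real span of the other columns of $O_1$. The limiting law of $(T_n/g)$ is therefore that of $(|v_n|^2)$, where $v$ is the unit null vector of $\Pi$ in the ensemble (16).

Let $\nu_i$ be the eigenvalues of $\Pi$ with row and column $n$ deleted, so that $|v_n|^2=\prod_i\nu_i/\sigma_i$. Let $\nu_i'$ be the eigenvalues when row and column $m$ are deleted as well. Under $dU$, the eigenvalues of nested principal submatrices are uniformly distributed over the interlacing patterns [17]. The weight (16) depends on $\nu$ only through $\Pi_{nn}=\sum\sigma_i-\sum\nu_i$ and $\Pi_{mm}=\sum\nu_i-\sum\nu_i'$.

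Given $\sigma$ and $\nu'$, the $\nu_i$ are consequently independent, each on its interlacing interval, with density proportional to $e^{(z_n-z_m)\nu_i}$. Interchanging $m$ and $n$ leaves $\sigma$ and $\nu'$ unchanged and reverses the sign of the exponent.

Thus, in the limit $L\to\infty$, $T_n/g$ is stochastically larger than $T_m/g$ whenever $z_n>z_m$. For the balanced spectrum this gives
$$\langle T_1/g\rangle>\langle T_2/g\rangle>\dots>\langle T_N/g\rangle ,$$
which is the mode selectivity seen for four modes in Ref. [1].

## V. Conductance and localization length

For the balanced spectrum, $z_n=\ell_n$ and $2f_n=\ell_n^{-1}/\sum\ell_m^{-1}$. Equation (18) is then Eq. (2), and its case $j=1$ is Eq. (1).

We now show that no tuning of the spectrum is needed near a cutoff. Fix $d$ and $N\ge2$, and let $S$ be any positive Lipschitz spectrum. Let $\epsilon=k_Nd\to0$ through nonresonant values. The constants below may depend on $N$, $d$, and $S$.

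For $n<N$, write $a_n=a_{nN}$ and $b_n=b_{nN}$. Both are of order $\epsilon^{-1}$, and $a_n-b_n=O(1)$. The rate $b_{NN}$ is of order $\epsilon^{-2}$, and all other rates are $O(1)$. Choose
$$f_N=\tfrac12,\quad z_N=\frac1{b_{NN}},\quad z_n=\frac{1+(a_n-b_n)z_N}{a_n+b_n},\quad2f_n=(b_n-a_n)z_n+(a_n+b_n)z_N .$$
Then Eqs. (7) hold exactly whenever one index equals $N$. Also $z_n=\ell_n[1+O(\epsilon)]$ for all $n$. For $n<N$, $z_n$ is of order $\epsilon$ and $f_n=O(\epsilon)$.

Equation (8) can therefore fail only for those $H$ that act within the first $N-1$ modes. For these, both the defect in Eq. (8) and $C_H$ are $O(\epsilon)$. The corresponding block of $K$ is $O(\epsilon^{-1})$, because $0\le K\le Z^{-1}$. Repeating the calculation of Eqs. (10) and (11), we find, uniformly in $X$,
$$\Gamma=2\,{\rm tr}\,KF+O(1),\qquad\mathcal L\varphi=2p\,{\rm tr}\,KF+O(1).\tag{21}$$

The measure $\rho_q$ need no longer be stationary. We replace $\varphi$ by a function whose drift is almost constant, namely the logarithmic potential
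$$\Phi(X)=\int[\,\ln\omega^2-\varphi(X')\,]\,d\rho_q(X'),\qquad\omega=\det X^TJX' .$$
The bracket depends on $X'$ only through its plane, and $\omega$ is unchanged when a symplectic $G$ acts on both frames. By Eq. (12),
$$\Phi(GX)=I_q^{-1}\int[\,\ln\omega^2-\varphi(GX')\,]\,e^{-p\varphi(GX')}\,dX' .$$
This shows that $\Phi$ is smooth and invariant under phase rotations. Differentiating with respect to $G$ gives
$$\mathcal L\Phi(X)=\int\Big\{p\,(p\Gamma-\mathcal L\varphi)(\ln\omega^2-\varphi)+2p\Gamma-\mathcal L\varphi\Big\}\,d\rho_q(X'),\tag{22}$$
where $\Gamma$, $\varphi$, and $\mathcal L\varphi$ are evaluated at $X'$.

We may take $X$ and $X'$ orthonormal. Then $\varphi=O(|\ln\epsilon|)$ and $|\omega|\le1$. Since $\omega$ is a nonzero real-analytic function of $X'$, the integral $\int|\omega|^{-s}dX'$ is finite for some $s>0$. By unitary invariance it does not depend on $X$. The density of $\rho_q$ is at most $(\max z/\min z)^{pq}=O(\epsilon^{-pq})$. Jensen's inequality now gives
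$$\int|\ln\omega^2|\,d\rho_q\le\frac2s\ln\int|\omega|^{-s}d\rho_q=O(|\ln\epsilon|).$$

Inserting Eqs. (21) in Eq. (22), we obtain
$$\mathcal L\Phi(X)=2p\int{\rm tr}\,KF\,d\rho_q+O(|\ln\epsilon|)$$
for every $X$. The difference $\Phi-\varphi$ is a continuous function of the plane and hence bounded, so Eq. (14) applies to $\Phi$. It follows that Eqs. (15) and (18) hold with an additive error $O(|\ln\epsilon|)$.

Finally, $P_j$ is homogeneous, has nonnegative coefficients, and contains every permutation of $z_1^jz_2^{j-1}\cdots z_j$. The terms with $n<N$ in Eq. (18) are therefore $O(1)$, whereas the term $n=N$ is at least of order $\epsilon^{-1}$. The same is true in Eq. (2), and the two $n=N$ terms agree to a factor $1+O(\epsilon)$.

Thus Eq. (2) holds for every $j$ with relative error $O(\epsilon|\ln\epsilon|)$. In particular,
$$\ell^L=\frac{d^2k_N}{2\kappa_N^2}\sum_{n<N}\frac{k_n}{\kappa_n^2\,S(k_n)}\;\big[1+O(\epsilon|\ln\epsilon|)\big].\tag{23}$$
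A collapse of the localization length caused by a slow channel was found for two-leg ladders in Ref. [9]. Equation (23) gives its coefficient for a rough guide with any number of modes.

We next take the limit $N\to\infty$ of Eq. (2) at fixed $k$. For the balanced spectrum, $\ell_n/\ell_1=k_n/(n^2k_1)$. In the cutoff limit, which is taken first, there is an additional bounded factor $S(k_1)/S(k_n)$. In both cases $\ell_n/\ell_1\le C/n^2$ and $\ell_n/\ell_1\to n^{-2}$. The product formula for the hyperbolic sine then gives
$$e_m/\ell_1^m\to\pi^{2m}/(2m+1)!\,.$$

Let $D$ be the weighted derivative in Eq. (2). It acts as
$$De_m=e_{m-1}-(N-m+2)\,e_{m-2}\Big/\sum_n\ell_n^{-1}.$$
The last term is negligible, because $\sum\ell_1/\ell_n$ grows at least as $N^3$. In the limit, therefore, $DP_2=e_1^2$, and
$$P_3=e_1e_2e_3-e_3^2-e_1^2e_4+e_1e_5,\qquad DP_3=e_1e_2^2-e_2e_3-e_1e_4+e_5 .$$
Substitution gives $e_1DP_2/P_2\to35/9$ and $e_1DP_3/P_3\to994/103$. Hence
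$$\frac{\ell^L}{\ell_1}\to\frac{\pi^2}6,\qquad\lambda_1:\lambda_2:\lambda_3\to1:\frac{26}9:\frac{5341}{927}.\tag{24}$$

These ratios are close to $1:2.89:5.76$. They differ both from the DMPK values $1:2:3$ and from the ratios $1:4:9$ of the scattering rates. Widening the guide does not restore the bulk spectrum, and the lowest mode continues to supply the fraction $6/\pi^2$ of the localization length.

## VI. Nonreciprocal waveguides

Suppose that reciprocity is broken, as for electrons in an asymmetric wire in a magnetic field. Label the $N$ forward and $N$ backward channels by $\mu=1,\dots,2N$. A weakly rough wall gives a coupling of rank one,
$$\frac{du}{dx}=JHu,\qquad J=i\,{\rm diag}(1_N,-1_N),\qquad H_{\mu\nu}=\sqrt{w_\mu w_\nu}\,\xi(x)\,e^{-i(k_\mu-k_\nu)x},$$
with arbitrary weights $w_\mu>0$. We assume that the differences $k_\mu-k_\nu$ ($\mu\ne\nu$) are distinct and that $S=S_0$ is constant.

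The generator is $\frac12\sum c_H\partial_H^2+\mathcal L_0$. The sum runs over an orthonormal basis of Hermitian matrices, with $c_H=S_0w_\mu w_\nu$. Equation (8) now holds identically for $z_\mu=1/w_\mu$ and $f_\mu=S_0w_\mu$.

We repeat Sec. III with complex frames and adjoints in place of transposes. The completeness relation becomes $\sum HEH={\rm tr}\,E$. Equation (10) is unchanged, while
$$\sum_H{\rm tr}\,KQ_HJH=2N\,{\rm tr}\,KF,\qquad\sum_H{\rm tr}\,KC_HKQ_H=2q\,{\rm tr}\,KF .$$
Hence $\mathcal Le^{-p\varphi}=0$ for $p=2N-q$. This is again the Jacobian exponent, since the two determinants in the proof of Eq. (12) become $|\det h|^{-4(N-q)}$ and $|\det h|^{-2q}$. Equation (15) therefore holds with an extra factor $\frac12$.

The orthonormal frames are $(U,U')/\sqrt2$, with $U$ and $U'$ independent. The complex Wishart weight is $\Delta(\sigma)^2\prod\sigma_i^{2j}$, and it is cancelled by the two HCIZ denominators. Let $z_m$ and $z_n'$ refer to the forward and backward channels, and put
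$$\mathcal C_{mn}=\frac1{z_m+z_n'},\qquad Y_{ml}=z_m^{\,l-1},\qquad Y'_{nl}=(z_n')^{l-1},\qquad l\le j .$$
Laplace expansion and Andréief's identity give
$$I_q\propto\frac1{\Delta(z)\Delta(z')}\det\begin{pmatrix}\mathcal C&Y\\Y'^T&0\end{pmatrix},\qquad\frac{I_q}{I_N}\propto\tilde P_j\equiv\big|\det(Y'^T\mathcal C^{-1}Y)\big|.\tag{25}$$

Define the extinction lengths $\ell_\mu=(S_0w_\mu\sum_\nu w_\nu)^{-1}$, which include forward scattering into the same channel. Equation (2) then holds exactly, with $\tilde P_j$ in place of $P_j$ and with sums over all $2N$ channels. The entries of the inverse Cauchy matrix add up to $\sum z_m+\sum z_n'$ [18]. Therefore $\ell^L=\sum_\mu\ell_\mu$.

## VII. Conclusions

The hierarchy of scattering lengths identified in Refs. [1,2] determines the whole Lyapunov spectrum, through Eq. (2), in each of the three situations treated here. For the solvable reciprocal family we have also obtained the distribution of the reflection matrix and the ordering of the transmittances of a long sample.

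Two earlier calculations are close to ours in form. Forrester used the HCIZ integral for products of correlated Gaussian matrices [19]. Grabsch expressed partial sums of the exponents of the isotropic wire as logarithmic derivatives of normalization integrals [5]. The new step here is Eq. (11), which supplies the stationary measure when the modes are inequivalent.

We have not solved the reciprocal guide with a general spectrum away from the cutoffs, and so we make no quantitative prediction for the parameters simulated in Ref. [1]. White noise differs from the balanced spectrum only in the $N$ rates $b_{nn}$. This suggests that Eq. (24) also holds for white noise away from the cutoffs, but we have not proved it.

Microwave guides with walls machined to a prescribed spectrum [20] could test these results. A balanced profile would test Eqs. (1) and (19), and an ordinary Gaussian profile just above a cutoff would test Eq. (23).
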